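\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Oscillators with exponential nonlinearities: a phase plane proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hester and Le Corbeiller oscillators are planar systems containing terms of the form $e^{y/\epsilon}$. Jelbart, Kristiansen, Szmolyan and Wechselberger used blow-up to show that, for small $\epsilon>0$, each has a unique limit cycle in a large ball, which is attracting and converges to a singular cycle. We give a short elementary proof of both theorems in the original coordinates. A single straight line bounds the orbits in $y>0$, variation of constants describes them in $y<0$, and the divergence integral shows that every closed orbit attracts. No blow-up or invariant manifold theory is needed, and uniqueness holds in the whole plane.

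\bigskip
\noindent\textbf{keywords.} singular perturbations, exponential nonlinearities, Li\'enard systems, limit cycles, relaxation oscillations.
\end{abstract}

\section{Introduction}

Models of electronic circuits often contain a term $e^{y/\epsilon}$ with $\epsilon>0$ small. Such a term is negligible for $y<0$ and dominant for $y>0$. It can produce two-stroke oscillations, in which an excursion into $y<0$ alternates with a drift along $y=0$; see \cite{Hester,LeC,JW}.

Jelbart, Kristiansen, Szmolyan and Wechselberger \cite{JKSW} established these oscillations for two model systems. For the Hester system they combine a blow-up of the line $y=0$ with Fenichel theory \cite{Fenichel} and the analysis of a fold point \cite{KS}. For the Le Corbeiller system they enlarge the phase space as in \cite{Kristiansen}, perform five blow-ups, and write the Poincar\'e map as a composition of fourteen transition maps. We know of no other proof of their theorems.

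The point of this paper is that the drift along $y=0$ need not be resolved. It is enough to know where it ends and that it contracts, and both facts follow from differential inequalities. The tools are classical. Proving uniqueness by showing that every closed orbit is stable goes back at least to Levinson and Smith \cite{LS}; for later uniqueness criteria see \cite{Zhang,CCT}, which we do not use. Linear barriers are a standard phase plane device, and the Riccati substitution used below comes from Sturm's oscillation theory \cite[Ch.~XI]{Hartman}. The work closest in spirit is that of Hastings and McLeod \cite{HM}, who replaced the blow-up analysis of a different relaxation oscillator by direct ODE arguments.

\subsection{The Hester and Le Corbeiller oscillators}
We study the systems in the form given in \cite{JKSW}:
\begin{equation}\label{H}
\text{Hester:}\qquad \dot x=y,\qquad
\dot y=-x-2\gamma y+\mu\bigl(e^{y/\epsilon}-\kappa e^{(1+\alpha)y/\epsilon}\bigr),
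\end{equation}
where $\alpha,\mu>0$ and $\gamma\in(0,1)$, and
\begin{equation}\label{C}
\text{Le Corbeiller:}\qquad \dot x=y+a,\qquad
\dot y=-x+by\bigl(2-e^{y/\epsilon}\bigr),
\end{equation}
where $a>0$ and $b\in(0,1)$. By a closed orbit we mean a nonconstant periodic orbit.

\subsection{Main results}
Let $\Sigma=\{y=0\}$. Dropping the exponentials from either system leaves a linear one. Let $(X(t),Y(t))$ be its solution starting at the jump point $(x_j,0)$ specified below. In both cases $Y<0$ on an interval $(0,T)$, and the solution returns to $\Sigma$ at time $T$ at a point $(x_d,0)$ with $x_d<0$. The singular cycle is
\[
\Gamma_0=\Gamma^1\cup\Gamma^2,\qquad
\Gamma^1=\{(X(t),Y(t)):0\le t\le T\},\qquad
\Gamma^2=[x_d,x_j]\times\{0\}.
\]

\subsubsection{The Hester system}
For $\kappa>0$ put
\[
x_j=\frac{\mu\alpha}{(1+\alpha)^{(1+\alpha)/\alpha}\kappa^{1/\alpha}},
\qquad \omega=\sqrt{1-\gamma^2}.
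\]
Then $Y=-x_j\omega^{-1}e^{-\gamma t}\sin\omega t$, so $T=\pi/\omega$ and $x_d=-\dot Y(T)=-x_je^{-\gamma T}$.

\begin{theorem}\label{thm:H}
Let $\kappa(1+\alpha)\in(0,1)$. For all sufficiently small $\epsilon>0$, system \eqref{H} has exactly one closed orbit $\Gamma_\epsilon$ in $\R^2$. It is a hyperbolic attracting limit cycle, and it tends to $\Gamma_0$ in the Hausdorff distance as $\epsilon\to0$.

If instead $\kappa(1+\alpha)\notin(0,1]$, then \eqref{H} has no closed orbit for sufficiently small $\epsilon>0$.
\end{theorem}

\subsubsection{The Le Corbeiller system}
Put $x_j=0$ and $\omega=\sqrt{1-b^2}$. Then $\dot Y=-a\omega^{-1}e^{bt}\sin\omega t$. Thus $Y$ decreases on $[0,\pi/\omega]$ and then increases to $Y(2\pi/\omega)=a(e^{2\pi b/\omega}-1)>0$. Hence $T\in(\pi/\omega,2\pi/\omega)$ and $x_d=-\dot Y(T)<0$.

\begin{theorem}\label{thm:C}
For all sufficiently small $\epsilon>0$, system \eqref{C} has exactly one closed orbit $\Gamma_\epsilon$ in $\R^2$. It is a hyperbolic attracting limit cycle, and it tends to $\Gamma_0$ in the Hausdorff distance as $\epsilon\to0$.
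\end{theorem}

These are Theorems 1.3 and 1.5 of \cite{JKSW}, with the plane in place of a fixed large ball. In both cases the proof also bounds the multiplier of $\Gamma_\epsilon$ by $e^{-c/\epsilon}$ for some $c>0$.

\subsection{Overview}
In Section~\ref{sec:plane} we set up a Poincar\'e map for both systems, state three lemmas about it, and deduce the theorems. The lemmas are proved in Sections~\ref{sec:up}, \ref{sec:down} and \ref{sec:mult}. Section~\ref{sec:out} contains closing remarks.

\section{Phase plane analysis of the two systems}\label{sec:plane}

\subsection{A common form}\label{sec:form}
Both systems can be written as
\begin{equation}\label{L}
\dot x=y+a,\qquad \dot y=F(y)-x,\qquad F(y)=ky+G(y),
\end{equation}
and the divergence of this vector field is $F'(y)$. Throughout, $s=y/\epsilon$.

For the Hester system,
\[
a=0,\qquad k=-2\gamma,\qquad G(y)=g(s):=\mu\bigl(e^s-\kappa e^{(1+\alpha)s}\bigr).
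\]
We assume $\kappa(1+\alpha)\in(0,1)$ unless stated otherwise. Then
\begin{equation}\label{gprime}
g'(s)=\mu e^s\bigl(1-\kappa(1+\alpha)e^{\alpha s}\bigr)
\end{equation}
has a single zero $s_j$, and $s_j>0$. The function $g$ increases from $g(-\infty)=0$ to its maximum $g(s_j)=x_j$, and $g$ and $g'$ tend to $-\infty$ exponentially as $s\to\infty$. In particular $0<F(0)=g(0)<x_j$, and $F'(0)>0$ for small $\epsilon$.

For the Le Corbeiller system,
\[
k=2b,\qquad G(y)=-bye^{s},\qquad F'(y)=b\bigl(2-(1+s)e^s\bigr).
\]
Here $F(0)=0=x_j$, and $b\le F'(y)\le 3b$ for $y\le0$.

\subsection{Upper arcs}\label{sec:arcs}
This subsection applies for every value of $\kappa$. An \emph{upper arc} is an orbit segment that has both endpoints on $\Sigma$ and otherwise lies in $y>0$. Along it $x$ is strictly increasing.

On $\Sigma$ we have $\dot y=F(0)-x$. The point $(F(0),0)$ is not an endpoint of an upper arc: it is the equilibrium of \eqref{H}, while for \eqref{C} we have $\dot y=0$ and $\ddot y=-a<0$ there. So every upper arc starts at a point $(x_0,0)$ with
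\[
x_0\in J:=(-\infty,F(0))
\]
and ends at a point $(\xi,0)$ with $\xi>F(0)$. Both crossings are transversal.

Every closed orbit contains an upper arc. Indeed, $y$ is nonconstant on it and has mean value $-a\le0$, so $y$ takes negative values. For \eqref{H} the mean is zero, so $y$ also takes positive values. For \eqref{C} it does so by Bendixson's criterion, since the divergence is positive in $y\le0$.

\subsection{The Poincar\'e map $\Pi=\Pi^-\circ\Pi^+$}
From now on $\epsilon$ is sufficiently small. The letters $c,C$ denote positive constants independent of $\epsilon$ and $x_0$. All $o(1)$ and $O(\cdot)$ terms refer to $\epsilon\to0$ and are \emph{uniform in $x_0\in J$}.

\begin{lemma}\label{lem:up}
Every point $(x_0,0)$ with $x_0\in J$ is the start of an upper arc. Its endpoint $(\Pi^+(x_0),0)$ satisfies $\Pi^+(x_0)=x_j+o(1)$, and along the arc
\begin{equation}\label{line}
x+\epsilon^{-2/3}y\le x_j+o(1).
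\end{equation}
If instead $\kappa(1+\alpha)\notin(0,1]$, then \eqref{H} has no upper arc.
\end{lemma}

\begin{lemma}\label{lem:down}
Let $\xi=\Pi^+(x_0)$. The solution starting at $(\xi,0)$ stays in $y<0$ until a time $\tau=T+o(1)$, when it crosses $\Sigma$ transversally at a point $(\Pi^-(\xi),0)$. On $[0,\tau]$ it is uniformly $o(1)$-close to $(X,Y)$.
\end{lemma}

By these two lemmas and transversality, the first return map $\Pi=\Pi^-\circ\Pi^+:J\to J$ is well defined and smooth, and
\begin{equation}\label{const}
\Pi(x_0)=x_d+o(1).
\end{equation}

\begin{lemma}\label{lem:mult}
Every fixed point $x_*$ of $\Pi$ satisfies $0<\Pi'(x_*)\le e^{-c/\epsilon}$.
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:H} and \ref{thm:C}}
By Section~\ref{sec:arcs}, every closed orbit meets the transversal $J\times\{0\}$. A closed orbit in the plane meets a transversal segment at most once, so closed orbits correspond bijectively to fixed points of $\Pi$.

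By \eqref{const}, the function $\Pi(x)-x$ is positive at $2x_d$ and negative at $x_d/2$, so it has a zero. By Lemma~\ref{lem:mult} its derivative is negative at every zero, so it has only one zero $x_*$ in the interval $J$. The corresponding closed orbit $\Gamma_\epsilon$ is hyperbolic and attracting.

The lower part of $\Gamma_\epsilon$ tends to $\Gamma^1$ by Lemma~\ref{lem:down}. Its upper arc is a graph over $[x_*,\Pi^+(x_*)]$. The ends of this interval tend to $x_d$ and $x_j$, and the height of the graph is $O(\epsilon^{2/3})$ by \eqref{line}. So the upper arc tends to $\Gamma^2$.

Finally, if $\kappa(1+\alpha)\notin(0,1]$, then \eqref{H} has no upper arc and hence no closed orbit. \qed

\section{The map $\Pi^+$: Proof of Lemma~\ref{lem:up}}\label{sec:up}

\subsection{A straight barrier}
Put
\[
\lambda=\epsilon^{-2/3}\ge1,\qquad N=\max_{y\ge0}\,\bigl(F(y)+2\lambda y\bigr).
\]
Then $N\to x_j$. For \eqref{H} this holds because $F(y)+2\lambda y=g(s)+2(\epsilon^{1/3}-\gamma\epsilon)s$ and $g(s)/s\to-\infty$ as $s\to\infty$. For \eqref{C}, the function $F(y)+2\lambda y=y(2b+2\lambda-be^s)$ is positive only if $s<\log(2+2\lambda/b)$, so
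\[
0\le N\le(2b+2\lambda)\,\epsilon\log(2+2\lambda/b)\to0.
\]

Follow the orbit from $(x_0,0)$ and let $w=x+\lambda y$. As long as $y\ge0$,
\[
\dot w=y+a+\lambda\bigl(F(y)+\lambda y-w\bigr)\le a+\lambda(N-w),
\]
where we used $y\le\lambda^2y$. Initially $w=x_0<F(0)\le N$. Hence $w\le N+a/\lambda$, which is \eqref{line}.

Suppose that the orbit never returns to $\Sigma$. It then stays in the compact triangle $x\ge x_0$, $y\ge0$, $w\le N+a/\lambda$, and $x$ increases to a limit. Thus $\dot x=y+a$ vanishes on its $\omega$-limit set. For \eqref{C} this is impossible. For \eqref{H} it forces convergence to the equilibrium $(F(0),0)$. This too is impossible, because the linearization there has determinant $1$ and trace $F'(0)>0$, so the equilibrium is a source.

The orbit therefore returns at a point $(\xi,0)$ with
\[
F(0)<\xi\le x_j+o(1).
\]
For the Le Corbeiller system $F(0)=x_j$, and the lemma is proved.

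\subsection{The lower bound for the Hester system}
Consider an upper arc of \eqref{H}, for any value of $\kappa$. Along it $\ddot y=F'(y)\dot y-y$, so $q=\dot y/y$ satisfies
\begin{equation}\label{ric}
\dot q=F'(y)\,q-1-q^2
\end{equation}
and runs from $+\infty$ to $-\infty$. When $q$ first equals $1$ we have $\dot q\le0$, that is, $F'(y)\le2$. When $q$ first equals $-1$ we obtain $F'(y)\ge-2$ in the same way. By continuity, the arc contains a point of height $y_*>0$ with $|F'(y_*)|\le2$. Since $F'=-2\gamma+g'(s)/\epsilon$, this gives
\begin{equation}\label{flat}
|g'(y_*/\epsilon)|\le4\epsilon.
\end{equation}

If $\kappa(1+\alpha)\notin(0,1]$, then \eqref{gprime} shows that $|g'|$ has a positive lower bound on $[0,\infty)$. So \eqref{flat} fails for small $\epsilon$, and there is no upper arc.

If $\kappa(1+\alpha)\in(0,1)$, then $|g'|$ has a positive lower bound on $[0,\infty)$ outside any neighborhood of $s_j$. So \eqref{flat} gives $y_*/\epsilon=s_j+o(1)$, and hence $F(y_*)=x_j+o(1)$. When the arc is at height $y_*$ for the last time, $\dot y\le0$, that is, $x\ge F(y_*)$. Since $x$ increases, $\xi\ge x_j+o(1)$. \qed

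\section{The map $\Pi^-$: Proof of Lemma~\ref{lem:down}}\label{sec:down}

For both systems, $0\le G\le C$ on $y\le0$, and $G\to0$ uniformly on $y\le-\rho$ for every $\rho>0$. Write $z=(x,y)$ for the solution starting at $(\xi,0)$, and $Z=(X,Y)$. Since $\xi>F(0)$, the solution enters $y<0$. Let $\tau\in(0,\infty]$ be its first return time. The difference $z-Z$ solves a fixed linear system with forcing $(0,G(y))$, so variation of constants gives
\begin{equation}\label{voc}
|z(t)-Z(t)|\le C\Bigl(|\xi-x_j|+\int_0^tG(y(t'))\,dt'\Bigr),
\qquad 0\le t\le\min(\tau,T+1).
\end{equation}
In particular $|z|+|\dot z|\le C$ on this interval.

\emph{Departure.} There is a fixed $\eta\in(0,T)$ such that $\dot y\le-ct$ for $0\le t\le\min(\tau,\eta)$. For \eqref{C}, we have $F(y)\le0$, $\xi>0$, and $\dot x\ge a-Ct\ge a/2$ for small $t$. Hence $\dot y\le-x\le-at/2$. For \eqref{H}, we have $G(y)\le g(0)<x_j$, and
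\[
\dot y\le g(0)-x+2\gamma|y|\le g(0)-x_j+o(1)+Ct\le -c
\]
for small $t$. It follows in both cases that $\tau>\eta$ and $y\le-ct^2/2$ on $[0,\eta]$. By dominated convergence $\int_0^\eta G(y)\,dt=o(1)$, so $|z-Z|=o(1)$ on $[0,\eta]$.

\emph{Excursion.} Fix a small $\delta>0$, and choose $\rho>0$ with $Y\le-2\rho$ on $[\eta,T-\delta]$. As long as $|z-Z|\le\rho$ on this interval, we have $y\le-\rho$, and \eqref{voc} improves the bound to $|z-Z|=o(1)$. By continuity, $\tau>T-\delta$ and $|z-Z|=o(1)$ on all of $[0,T-\delta]$.

\emph{Arrival.} The point $z(T-\delta)$ is within $C\delta+o(1)$ of $(x_d,0)$. In the lower half of a fixed small disc about $(x_d,0)$ we have $\dot y\ge ky-x\ge|x_d|/2$. As the speed is bounded, the solution reaches $\Sigma$ inside this disc, transversally, after a further time of at most $C\delta+o(1)$. Thus $|\tau-T|$ and $\max_{[0,\tau]}|z-Z|$ are at most $C\delta+o(1)$, with $C$ independent of $\delta$. Since $\delta$ is arbitrary, the lemma follows. \qed

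\section{The multiplier: Proof of Lemma~\ref{lem:mult}}\label{sec:mult}

For a closed orbit of a smooth planar vector field, the derivative of the return map is the exponential of the integral of the divergence over one period \cite[\S3.4]{Perko}. So we must show that
\[
\oint F'(y)\,dt\le-c/\epsilon
\]
along the closed orbit through $(x_*,0)$. By Lemmas~\ref{lem:up} and \ref{lem:down}, its lower part has duration $O(1)$. Its upper arc $A$ runs from $x_*=x_d+o(1)$ to $\xi=x_j+o(1)$ and has height $h=O(\epsilon^{2/3})$.

\subsection{The Le Corbeiller system}
Since $\dot x\ge a$ on $A$, the whole period is $O(1)$. For $y\le0$ we have $F'\le3b$, and for $y\ge0$
\[
F'(y)=\frac{F(y)}{\epsilon}+b(2-e^s-2s)\le\frac{F(y)}{\epsilon}+b.
\]
Moreover $F(y)=\dot y+x$, and $y$ vanishes at both ends of $A$. Therefore
\[
\oint F'(y)\,dt\le O(1)+\frac1\epsilon\int_Ax\,dt
=O(1)+\frac1\epsilon\int_{x_*}^{\xi}\frac{x\,dx}{a+y}
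=-\frac{x_d^2+o(1)}{2a\epsilon}.
\]

\subsection{The Hester system}
The function $g''(s)=\mu e^s(1-\kappa(1+\alpha)^2e^{\alpha s})$ changes sign once, from positive to negative. So $F'$ first increases and then decreases to $-\infty$. As $F'(0)>0$, there is an $m>0$ such that $F'>0$ on $[0,m)$, $F'(m)=0$, and $F$ is concave on $[m,\infty)$. Put
\[
M=F(m)=\max_{s\ge0}\,\bigl(g(s)-2\gamma\epsilon s\bigr)=x_j+o(1).
\]
We cut $A$ into three pieces at the level $y=m$.

\emph{Ascent.} While $y\le m$ and $x\le x_d/2$, we have $\dot y\ge F(0)-x\ge|x_d|/2$. This stage lasts at most $2h/|x_d|=o(1)$, and $x$ changes by $o(1)$ during it. So it ends with the orbit crossing $y=m$ upwards, at a time $t_1$ with $x(t_1)=x_d+o(1)$.

\emph{Descent.} Let $t_2$ be the next time at which $y=m$. Then $\dot y(t_2)\le0$, so $M\le x(t_2)\le\xi$, and hence $x(t_2)-M=o(1)$. On the rest of $A$ we have $x>M\ge F(y)$. There $q<0$ and $F'(y)\ge0$, so \eqref{ric} gives $\frac{d}{dt}\arctan q\le-1$. The descent therefore lasts at most $\pi/2$.

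\emph{Top.} On $[t_1,t_2]$ we have $m\le y\le h$. Since $F$ is concave and nonincreasing in this range,
\[
hF'(y)\le(y-m)F'(y)\le F(y)-M\le\frac yh\bigl(F(y)-M\bigr).
\]
Now $y(F(y)-M)$ is the time derivative of $\frac12\bigl((x-M)^2+y^2\bigr)$, and $y(t_1)=y(t_2)$. Hence
\[
\int_{t_1}^{t_2}F'(y)\,dt\le\frac{(x(t_2)-M)^2-(x(t_1)-M)^2}{2h^2}
=-\frac{(x_j-x_d)^2+o(1)}{2h^2}\le-c\,\epsilon^{-4/3}.
\]

The rest of the closed orbit has duration $O(1)$, and $F'\le\epsilon^{-1}\max g'$ everywhere. Altogether
\[
\oint F'(y)\,dt\le C\epsilon^{-1}-c\,\epsilon^{-4/3},
\]
which is less than $-1/\epsilon$ for small $\epsilon$. \qed

\begin{remark}
The exponent $2/3$ in $\lambda=\epsilon^{-2/3}$ could be any number in $(1/2,1)$. It must be less than $1$ for $N\to x_j$. Taking it greater than $1/2$ makes $h^{-2}$ dominate $\epsilon^{-1}$ in the last estimate.
\end{remark}

\section{Summary and outlook}\label{sec:out}

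For both oscillators the return map is asymptotically constant on an entire half-line, and it contracts at each of its fixed points. These two facts give existence, uniqueness, stability and convergence of the limit cycle. The flat terms that make the blow-up of the Le Corbeiller system difficult cause no trouble here, because the exponential enters only through one-sided bounds.

The blow-up analysis gives finer information that the theorems do not require. In particular, we have not constructed the invariant manifolds described in \cite[Lemmas 1.4 and 1.6]{JKSW}. The Hester system with $\kappa(1+\alpha)=1$ or with $\gamma\ge1$ lies outside both the theorems of \cite{JKSW} and ours. For $\gamma\ge1$ and $\kappa(1+\alpha)\in(0,1)$, the proof of Lemma~\ref{lem:up} still applies, but the linear solution no longer returns to $\Sigma$, so Lemma~\ref{lem:down} would need a replacement.

\end{document}
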